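# The anomaly of T-duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite group of categorical symmetries of T-duality acts on a toroidal conformal field theory, and the obstruction to gauging it is a class in its third cohomology. We compute this class for all rational theories, including the holomorphic lattice theories, and all such groups acting on them. Its value on a 3-manifold is the product of a Gauss sum, defined by the categorical torus, and an exponentiated rho invariant. This gives a necessary and sufficient condition for the existence of rational asymmetric orbifolds. As an application we construct a holomorphic vertex operator algebra of central charge 128 without primary fields of weight 1, 2, or 3.

## 1 Introduction

T-duality relates string backgrounds that are fibred in tori. Its topological content was formalized by Bunke, Rumpf, and Schick [BRS]. Nikolaus and Waldorf [NW] showed that it is governed by a Lie 2-group $\mathbb{TD}_n$, one of Ganter's categorical tori [Ga]. Physicists want to treat T-duality as a gauge symmetry: they glue backgrounds with it, which gives *T-folds*, or divide by it, which gives *asymmetric orbifolds* [NSV]. With the gluing problem in mind, Waldorf [Wa] determined the automorphisms of $\mathbb{TD}_n$ and found an extension
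$$1\to B\mathbb Z^{2n}\to \mathrm{AUT}(\mathbb{TD}_n)\to \mathrm O^{\pm}(n,n,\mathbb Z)\to 1. \tag{1.1}$$
These are the symmetries of the classical theory. After quantization they need not be gaugeable, and this article computes the obstruction.

We work with an arbitrary even unimodular lattice $L$, and put $V=L\otimes\mathbb Q$ and $T=V/L$. T-duality is the case $L=\mathbb Z^{2n}$ with the split form. The familiar lifts of isometries to vertex operators form an extension
$$1\to T\to G_L\to \mathrm O(L)\to 1 .$$
For a finite group, a homotopy-coherent action on $\mathbb{TD}_n$ by isometries is the same as a homomorphism to $G_L$ (Proposition 2.1).

A *polarization* is an orthogonal decomposition $V=V_+\oplus V_-$, defined over $\mathbb Q$, into a positive and a negative definite part. It determines a rational conformal field theory $A_L$, the *Narain theory*. If $V_-=0$, this is the lattice vertex operator algebra. A finite subgroup $\Gamma\subset G_L$ that preserves the polarization acts on $A_L$. Each $g\in\Gamma$ has a unique twisted sector, and the associator of these sectors is the *anomaly*
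$$\alpha_L\in \mathrm H^3(\Gamma,\mathrm U(1)).$$
The orbifold by $\Gamma$ exists if and only if $\alpha_L$ is trivial. In the holomorphic case, $\alpha_L$ is also the cocycle of the twisted double that describes the modules of $A_L^\Gamma$; see [Ki] and [JF, §2].

For cyclic groups, the anomaly is read off from the spin of the twisted sector. This is the level matching condition [NSV, EMS], whose dependence on the lift was stressed by Harvey and Moore [HM]. Freed and Vafa [FV] showed that level matching does not account for all anomalies of orbifolds. Beyond cyclic groups, the anomaly has been studied for permutation orbifolds [EG] and for free fermions; see [FV] and, for recent uses of fermionic descriptions, [CP, FLT]. Johnson-Freyd [JF] introduced a finite version of T-duality to compare the anomalies of the Leech lattice theory and the moonshine module. Galindo, Lentner, and Möller [GLM] computed categories of twisted modules for certain lattice orbifolds. To our knowledge no general formula was available, and recent constructions either cancel the anomaly by special arguments [JT] or conjecture that it vanishes [KRR].

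A class in $\mathrm H^3(\Gamma,\mathrm U(1))$ is a multiplicative bordism invariant of closed oriented 3-manifolds $M$ with a $\Gamma$-bundle $P$. Such a bundle turns $L$ and $V$ into local systems. Let $K$ be the torsion subgroup of $\mathrm H^2(M;L)$. The action of $\Gamma$ on the categorical torus gives a quadratic refinement $Q_P:K\to\mathbb Q/\mathbb Z$ of the linking form, by the explicit formula (3.2). Let $\rho(M,P)\in\mathbb Q$ be the rho invariant of $V$, see (3.4). Writing $e(t)=e^{2\pi it}$, we set
$$\omega_L(M,P)=e\Big(-\frac{\rho(M,P)}8\Big)\cdot\frac1{\sqrt{|K|}}\sum_{x\in K}e(-Q_P(x)). \tag{1.2}$$

**Theorem 1.1.** *Let $L$ be an even unimodular lattice of any signature, and let $\Gamma\subset G_L$ be a finite subgroup. Then (1.2) defines a class $\omega_L\in \mathrm H^3(\Gamma,\mathrm U(1))$. For every polarization preserved by $\Gamma$, it is the anomaly of the action on the Narain theory:*
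$$\alpha_L=\omega_L .$$

The proof has three parts.

(a) In Section 3 we show that $\omega_L$ is a bordism invariant, and establish four properties. They concern direct sums, lens spaces, shifts by the torus, and finite T-duality.

(b) In Section 4 we show that $\alpha_L$ has the same four properties.

(c) In Section 5 we prove that these properties determine the invariant. The quotient of two solutions depends only on the rational representation $V$. For $p$-groups we then embed the symmetry group into wreath products, on which the quotient is detected by cyclic subgroups.

The shape of (1.2) is that of the phase of an abelian Chern–Simons partition function [Wi]. The bordism argument in (a) follows Brumfiel and Morgan [BM]. The use of finite T-duality to transport anomalies is Johnson-Freyd's idea. The induction in (c) is modelled on the detection theorems of Hambleton, Taylor, and Williams [HTW].

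Theorem 1.1 reduces the existence of an asymmetric orbifold to a finite computation: one evaluates (1.2) on generators of $\mathrm H_3(\Gamma)$. On lens spaces this is level matching. The answer does not depend on the polarization. For groups of odd order it becomes a formula in characteristic classes (Corollary 6.1). For positive definite $L$, the theorem determines the anomaly of every finite group of automorphisms of $A_L$ (Remark 6.2).

The formula is also usable for large 2-groups. Keller, Roberts, and Roberts [KRR] proposed an orbifold of the Barnes–Wall lattice theory with an unusually large gap, conditional on the conjectured vanishing of its anomaly; see also [JT, §1]. By choosing a suitable lift we make the construction unconditional.

**Theorem 1.2.** *Let $L$ be the Barnes–Wall lattice of rank 128. The extraspecial group $2^{1+14}_+\subset \mathrm O(L)$ has a lift to $G_L$ with trivial anomaly. The orbifold is a holomorphic vertex operator algebra of central charge 128 without Virasoro primary fields of weight 1, 2, or 3.*

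The class $\omega_L$ is also defined for finite groups that preserve only irrational decompositions of $V\otimes\mathbb R$. We expect it to be the anomaly of the corresponding irrational theories, but we do not prove this.

## 2 Categorical tori and flat bundles

We relate $G_L$ to the 2-group (1.1), and show that there is no obstruction to lifting from $\mathrm O(L)$ to $G_L$ over a closed oriented 3-manifold.

### 2.1 Symmetries of categorical tori

Let $N$ be a nondegenerate even lattice, with dual lattice $N^*\subset V=N\otimes\mathbb Q$. Up to isomorphism, there is a unique central extension $\hat N$ of $N$ by the group $e(\mathbb Q)$ of roots of unity in which
$$\hat a\,\hat b=e(\tfrac12\langle a,b\rangle)\,\hat b\,\hat a .$$
Here $\hat a$ denotes a lift of $a$. Let $G_N$ be the group of automorphisms of $\hat N$ that fix $e(\mathbb Q)$ pointwise and induce isometries of $N$. It is an extension of $\mathrm O(N)$ by $V/N^*$, where $v$ acts by $\hat a\mapsto e(\langle v,a\rangle)\hat a$. The letter $L$ always denotes an even unimodular lattice.

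The *categorical torus* $\mathcal T_L$ is the crossed module $\hat L\to V$ with action $v\cdot\hat a=e(-\frac12\langle v,a\rangle)\hat a$. The group $G_L$ acts strictly on it.

The 2-group $\mathbb{TD}_n$ is the crossed module $\mathbb Z^{2n}\times\mathbb R/\mathbb Z\to\mathbb R^{2n}$ with action $a\cdot(m,s)=(m,s-[a,m])$, where $[a,b]=\sum_{i=1}^n a_{n+i}b_i$.

**Proposition 2.1.** *Let $L=\mathbb Z^{2n}$ with $\langle a,b\rangle=[a,b]+[b,a]$. The crossed module $V\to G_L$ is equivalent to the part of $\mathrm{AUT}(\mathbb{TD}_n)$ over $\mathrm O(n,n,\mathbb Z)$. Equivalence classes of homomorphisms from a finite group $\Gamma$ to this 2-group correspond to $T$-conjugacy classes of homomorphisms $\Gamma\to G_L$.*

*Proof.* Present $\hat L$ by the cocycle $\frac12[m,m']$, and extend the scalars of $\mathcal T_L$ from $\mathbb Q$ to $\mathbb R$. Consider the functor $\mathbb{TD}_n\to\mathcal T_L$ that is the identity on objects and sends a morphism $(m,s)$ with source $a$ to $(m,s-\frac12[m,a])$. With the multiplicator $\frac12[a,a']$ it is a monoidal isomorphism.

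For $v\in V$ and $g\in G_L$, the function $a\mapsto\langle v,ga\rangle$ is a 2-isomorphism $g\Rightarrow vg$. This defines a homomorphism from $V\to G_L$ to $\mathrm{AUT}(\mathbb{TD}_n)$. By (1.1) it induces the inclusion of $\mathrm O(n,n,\mathbb Z)$ on $\pi_0$ and an isomorphism on $\pi_1$. The last claim follows from $\mathrm H^i(\Gamma;T)\cong \mathrm H^{i+1}(\Gamma;L)$ for $i=1,2$. ∎

### 2.2 Flat bundles over 3-manifolds

Throughout, $M$ is a closed oriented 3-manifold, and all structure groups are discrete. We identify $\mathrm H_3(\Gamma)$ with the oriented bordism group $\Omega_3(B\Gamma)$.

On an ordered triangulation, a $G_N$-bundle $P$ is given by elements $g_{ij}$ with $g_{01}g_{12}=g_{02}$. Twisted cochains take values in the fibre over the first vertex, and cup products use the form $\langle-,-\rangle$. For a cocycle $x\in Z^1(M;V/N^*)$, the *shifted bundle* $P+x$ has transition functions $x_{ij}g_{ij}$.

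**Lemma 2.2.** *Every $\mathrm O(L)$-bundle over $M$ lifts to $G_L$.*

*Proof.* Lift the transition functions arbitrarily, and define $o\in Z^2(M;T)$ by $g_{01}g_{12}=o_{012}g_{02}$. Given $l\in Z^1(M;L)$, choose lifts $\hat l_{ij}$ and define $c$ by
$$\hat l_{01}\,g_{01}(\hat l_{12})=e(c_{012})\,\hat l_{02}.$$
Evaluating $\hat l_{01}\,g_{01}(\hat l_{12})\,g_{01}g_{12}(\hat l_{23})$ in two ways gives $o\cup l=dc$. By Poincaré duality, $\mathrm H^2(M;T)=\mathrm{Hom}(\mathrm H^1(M;L),\mathbb Q/\mathbb Z)$. Hence $[o]=0$. ∎

Since $T$ is a torsion abelian group, lifts of a bundle with finite holonomy have finite holonomy.

## 3 A model for the anomaly

In this section we construct $\omega_L$ and compute its properties. No conformal field theory is involved.

### 3.1 A quadratic refinement of the linking form

Let $P$ be a $G_N$-bundle over $M$, and let $K_N$ be the torsion subgroup of $\mathrm H^2(M;N)$. Its elements are the classes $[du]$, where $u\in C^1(M;V)$ and $du$ has values in $N$. Poincaré duality gives a perfect pairing
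$$b:K_{N^*}\times K_N\to\mathbb Q/\mathbb Z,\qquad b([du],[du'])=\int_M u\cup du' .$$
We use the same letter for a cocycle with values in $V/N^*$ and its Bockstein in $K_{N^*}$.

For a 2-cocycle $m$ with values in $N$, choose lifts $\hat m_{ijk}$. Define a $\mathbb Q/\mathbb Z$-valued 3-cochain $\psi(m)$ by
$$g_{01}(\hat m_{123})\,\hat m_{013}=e(\psi(m)_{0123})\,\hat m_{012}\,\hat m_{023}. \tag{3.1}$$
Other lifts change $\psi(m)$ by a coboundary. We set
$$Q_P([du])=\int_M\Big(\tfrac12\,u\cup du+\psi(du)\Big)\in\mathbb Q/\mathbb Z. \tag{3.2}$$
This formula is compatible with inclusions of invariant sublattices.

**Lemma 3.1.**

(a) *$Q_P$ is well defined on $K_N$, and $Q_P(x+y)=Q_P(x)+Q_P(y)+b(x,y)$.*

(b) *$Q_{P+x}(y)=Q_P(y)+b(x,y)$.*

(c) *Suppose that $M=\partial W$ and that $P$ extends over $W$. If $z\in \mathrm H^2(W;N)$ restricts to a torsion class, then $Q_P(z|_M)=-\frac12\,z\cdot z$, where $z\cdot z\in\mathbb Q$ is the self-intersection number.*

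*Proof.* Write $\sim$ for equality up to coboundaries. We claim that
$$d\psi(m)=\tfrac12\,m\cup m,\qquad \psi(m+m')\sim\psi(m)+\psi(m')+\tfrac12\,m\cup_1m',\qquad \psi(dl)\sim\tfrac12\,l\cup dl, \tag{3.3}$$
where $l$ is a 1-cochain with values in $N$.

For the first identity, use (3.1) to transform $g_{02}(\hat m_{234})g_{01}(\hat m_{124})\hat m_{014}$ into $\hat m_{012}\hat m_{023}\hat m_{034}$ along the two sides of the pentagon. One side requires commuting $\hat m_{012}$ with $g_{02}(\hat m_{234})$. For the second, use the lifts $\hat m\hat m'$. Reordering (3.1) produces $\frac12(\langle m_{023},m'_{012}\rangle+\langle m_{013},g_{01}m'_{123}\rangle)$, which is $\frac12 m\cup_1m'$ modulo $\mathbb Z$. For the third, use $\hat m_{012}=\hat l_{01}g_{01}(\hat l_{12})\hat l_{02}^{-1}$. Then
$$\hat l_{01}\,g_{01}(\hat m_{123})\,\hat l_{01}^{-1}\,\hat m_{013}=\hat m_{012}\,\hat m_{023}.$$

(a) Let $m=du$ and $m'=du'$. The coboundary formulas for $m\cup_1u'$ and $u\cup u'$ give
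$$\int u'\cup m=\int u\cup m'\pm\int m\cup_1m'$$
in $\mathbb Q$, and the last integral is an integer. With (3.3), this proves the addition formula for (3.2) as a function of $u$. That function vanishes if $u$ is closed or has values in $N$, and so does $b$. Hence it descends to $K_N$.

(b) If $u$ lifts $x$, the shift adds $u\cup m'$ to $\psi(m')$.

(c) Represent $z$ by $m$, write $m|_M=du$, and extend $u$ by zero. Then
$$z\cdot z=\int_W(m-du)\cup m=\int_Wm\cup m-\int_Mu\cup m .$$
By (3.3), $\int_M\psi(m)=\pm\frac12\int_Wm\cup m$ in $\mathbb Q/\mathbb Z$. ∎

**Remark 3.2.** Let $V$ act on $\hat L$ by $e(\pm\frac12\langle v,a\rangle)$, and consider the crossed module $\hat L\to V\rtimes G_L$. By the definition of the k-invariant, its value on the $(T\rtimes G_L)$-bundle $(x,P)$ is $\int_M(\pm\frac12u\cup du+\psi(du))$. This is $Q_P(x)$ for the upper sign. For the lower sign, that is, for $\mathcal T_L\rtimes G_L$, it is $Q_P(x)-b(x,x)=-Q_P(-x)$.

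### 3.2 Bordism invariance

Let $Q$ be a quadratic refinement of a nondegenerate pairing on a finite abelian group $K$. We recall some standard facts about $\gamma(Q)=|K|^{-1/2}\sum_xe(-Q(x))$; see [vdB, BM].

**(G1)** We have $|\gamma(Q)|=1$. If $Q(-x)=Q(x)$ for all $x$, then $\gamma(Q)^8=1$, and $\gamma(Q)^4=1$ if in addition $|K|$ is odd.

**(G2)** If $Q$ vanishes on a subgroup $K_0$, the sum over $K$ equals the sum over $K_0^\perp$. The induced function on $K_0^\perp/K_0$ has the same invariant $\gamma$.

**(G3)** Let $\Lambda$ be an integral lattice of signature $\sigma$, and let $c\in\Lambda^*$ satisfy $c\cdot y\equiv y\cdot y \bmod 2$ for $y\in\Lambda$. Then
$$|\Lambda^*/\Lambda|^{-1/2}\sum_{y\in\Lambda^*/\Lambda}e\big(\tfrac12(y+\tfrac c2)^2\big)=e(\sigma/8).$$

Let $P$ have finite structure group $\Gamma$. A disjoint union of $k>0$ copies of $(M,P)$ bounds a 4-manifold $W$ with a $\Gamma$-bundle. The *rho invariant* [APS] is
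$$\rho(M,P)=\tfrac1k\big(\sigma(W;V)-\sigma(V)\sigma(W)\big), \tag{3.4}$$
where $\sigma(W;V)$ is the signature with local coefficients. The bracket vanishes for closed $W$, because $\Omega_4(B\Gamma)\otimes\mathbb Q=\Omega_4\otimes\mathbb Q$. So $\rho$ is well defined by Novikov additivity. Formula (1.2) now reads $\omega_L=e(-\rho/8)\,\gamma(Q_P)$.

**Proposition 3.3.** *$\omega_L$ defines a homomorphism $\mathrm H_3(\Gamma)\to \mathrm U(1)$.*

*Proof.* It is multiplicative under disjoint union, so we must show that it is $1$ if $(M,P)$ bounds some $W$. Let $J\subset \mathrm H^2(W;L)$ consist of the classes whose restriction to $M$ is torsion. Let $\Lambda\subset J/\text{torsion}$ be the image of $\mathrm H^2(W,M;L)$. By Poincaré–Lefschetz duality, $\Lambda$ is a nondegenerate lattice of signature $\sigma(W;V)$, and $\Lambda^*=J/\text{torsion}$. It is even by Lemma 3.1 (c).

Let $K_0\subset K_L$ be the image of the torsion of $\mathrm H^2(W;L)$. By Lemma 3.1 (c), $Q_P$ vanishes on $K_0$. The torsion subgroups of $\mathrm H^2(W;L)$ and $\mathrm H^3(W,M;L)$ are dual. Hence $K_0^\perp$ is the kernel of $K_L\to \mathrm H^3(W,M;L)$, which is the image of $J$. Thus $K_0^\perp/K_0=\Lambda^*/\Lambda$, with $-Q_P(z)=\frac12z\cdot z$.

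By (G2) and (G3), $\gamma(Q_P)=e(\sigma(W;V)/8)$. Since $8$ divides $\sigma(V)$, we get $\omega_L(M,P)=1$. ∎

### 3.3 Four properties

Let $M_k=S^3/C_k$ be the boundary of the disc bundle of Euler number $-k$ over $S^2$. An element $g\in G_L$ with $g^k=1$ defines a bundle $(M_k,g)$. Choose $s\in V^g$ such that $g\hat a=e(\langle s,a\rangle)\hat a$ for all $a\in L^g$. Let $d_r$ be the signature of the hermitian form on the $e(r/k)$-eigenspace of $g$ in $V\otimes\mathbb C$, and put
$$h(g)=\frac12\langle s,s\rangle+\frac14\sum_{r=1}^{k-1}d_r\,\frac rk\Big(1-\frac rk\Big). \tag{3.5}$$

Now let $L$ and $L'$ be even unimodular lattices in the same space $V$. Put $N=L\cap L'$, so that $N^*=L+L'$. Identify the restrictions of $\hat L$ and $\hat L'$ to $N$ with $\hat N$. We call $g\in G_L$ and $g'\in G_{L'}$ *T-dual* if they restrict to the same automorphism of $\hat N$. Two bundles are T-dual if their transition functions are. In field theory, $A_{L'}$ is the orbifold of $A_L$ by the finite subgroup $N^*/L$ of $T$.

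**Definition 3.4.** An *anomaly invariant* $\nu$ assigns a class $\nu_L\in \mathrm H^3(\Gamma,\mathrm U(1))$ to each polarized $L$ and each finite solvable $\Gamma\subset G_L$ preserving the polarization. We require compatibility with isomorphisms and with restriction to subgroups, and the following properties.

**(A1)** $\nu_{L\oplus L'}(M,P\oplus P')=\nu_L(M,P)\,\nu_{L'}(M,P')$.

**(A2)** $\nu_L(M_k,g)=e(k\,h(g))$.

**(A3)** $\nu_L(M,P+x)=e(Q_P(x))\,\nu_L(M,P)$.

**(A4)** $\nu_L(M,P)=\nu_{L'}(M,P')$ if $P$ and $P'$ are T-dual.

The next proof also shows that $e(k\,h(g))$ does not depend on the choice of $s$.

**Proposition 3.5.** *$\omega$ is an anomaly invariant.*

*Proof.* (A1) is clear. Lemma 3.1 gives $Q_{P+x}(y)=Q_P(x+y)-Q_P(x)$, and (A3) follows by summing over $y$.

For (A2), note that the orthogonal projection of $L$ to $V^g$ is $(L^g)^*$. Therefore $(1+g+\dots+g^{k-1})L=k(L^g)^*$. Calling this lattice $\Lambda$, we have
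$$K_L=\mathrm H^1(C_k;T)=L^g/\Lambda .$$
Here $\lambda\in L^g$ corresponds to the cocycle with holonomy $\lambda/k$.

We may compute $Q_P(\lambda)$ in the sublattice $L^g$. There $P$ is the trivial bundle shifted by the cocycle with holonomy $s$. For the trivial bundle, Lemma 3.1 (c) applied to the disc bundle gives $\langle\lambda,\lambda\rangle/2k$. By Lemma 3.1 (b),
$$Q_P(\lambda)=\frac{\langle\lambda,\lambda\rangle}{2k}+\langle s,\lambda\rangle. \tag{3.6}$$
Equip $\Lambda$ with the form $-\frac1k\langle-,-\rangle$, so that its dual is $L^g$. Since (3.6) vanishes on $\Lambda$, (G3) applies with $c=2ks$. It gives
$$\gamma(Q_P)=e\big(\tfrac k2\langle s,s\rangle-\tfrac18\sigma(V^g)\big).$$
The $G$-signature theorem gives [CG, Lemma 3.1]
$$\rho(M_k,g)=\sum_{r=1}^{k-1}d_r\Big(1-\frac{2r(k-r)}k\Big). \tag{3.7}$$
Together we obtain $\omega_L(M_k,g)=e(k\,h(g)-\sigma(V)/8)=e(k\,h(g))$.

For (A4), the rho invariants agree, and $Q_P$ and $Q_{P'}$ pull back to the same function on $K_N$. Let $S$ be the image of $K_N$ in $K_L$. By duality, $S^\perp$ is the kernel of $K_L\to K_{N^*}$. The sequence $0\to N\to L\oplus L'\to N^*\to0$ shows that each element of $S^\perp$ comes from an element of $K_N$ that maps to zero in $K_{L'}$. Hence $Q_P$ vanishes on $S^\perp$. By (G2), $\gamma(Q_P)$ is a positive multiple of the Gauss sum over $K_N$. The same holds for $\gamma(Q_{P'})$, and both have absolute value one. ∎

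We will need that there are enough T-dual bundles.

**Lemma 3.6.** *Every bundle over $M$ with structure group $\mathrm O(L)\cap \mathrm O(L')$ has a pair of T-dual lifts.*

*Proof.* Choose lifts $P$ and $P'$ by Lemma 2.2. The induced $G_N$-bundles differ by a shift $x\in Z^1(M;V/N^*)$. On $K_N$ we have $Q_{P'}-Q_P=b(x,-)$. This character vanishes on the kernel of $K_N\to K_L\oplus K_{L'}$, so it is the pullback of a character of $K_L\oplus K_{L'}$.

The linking forms on $K_L$ and $K_{L'}$ are nondegenerate. By Lemma 3.1 (b) we can therefore shift $P$ and $P'$ so that $b(x,-)=0$. Then the Bockstein of $x$ vanishes, and $x$ lifts to a cocycle with values in $V$. Shifting $P$ by this cocycle makes it T-dual to $P'$. ∎

## 4 The anomaly of a Narain theory

We recall the definition of $\alpha_L$ and verify Definition 3.4 for it.

### 4.1 Review of twisted modules

Let $V$ be polarized. For $v\in V$, let $\mathcal F_v$ be the Fock module of momentum $v$, holomorphic along $V_+$ and antiholomorphic along $V_-$. The standard vertex operators identify sums of Fock modules with the category $\mathcal V$ of $V$-graded vector spaces, with trivial associator and braiding $e(\frac12\langle v,w\rangle)$ [DL]. These vertex operators commute with the maps $\mathcal F_v\to\mathcal F_{gv}$ induced by isometries of $V_\pm$.

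For an even lattice $N\subset V$, the twisted group algebra of $\hat N$ is a commutative algebra in $\mathcal V$. It corresponds to
$$A_N=\bigoplus_{a\in N}\mathbb C\hat a\otimes\mathcal F_a .$$
This contains the lattice vertex operator algebras of $N_\pm=N\cap V_\pm$, where the form on $N_-$ is negated. Let $\Gamma\subset G_N$ be finite and solvable and preserve the polarization. Let $W_\pm$ be the $\Gamma$-fixed subalgebras of these two vertex operator algebras. We use the following known results.

**(F1)** $W_\pm$ are strongly rational [CM, Mc]. So $\mathcal C=\mathrm{Rep}(W_+)\boxtimes \mathrm{Rep}(W_-)^{rev}$ is a modular category [Hu], with twist $\theta=e(L_0-\bar L_0)$. The space $A_N$ is a connected étale algebra in $\mathcal C$, on which $\Gamma$ acts. Such algebras are the categorical form of full field theories [Ko].

**(F2)** For an extension $W\subset W'$ of strongly rational vertex operator algebras, $\mathrm{Rep}(W')$ is the braided category of local $W'$-modules in $\mathrm{Rep}(W)$ [HKL, CKM]. Hence nothing below changes if $W_\pm$ are replaced by the fixed points of a larger group. Modules that are untwisted for finite index sublattices of $N_\pm$, and their tensor products, can be computed in $\mathcal V$ [DL, CKM]; see also [GLM, §4]. In particular, the local $A_N$-modules form a pointed category with group $N^*/N$.

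**(F3)** An $A_N$-module in $\mathcal C$ is *$g$-twisted* if the double braiding changes the action by $g$. The twisted modules form a braided $\Gamma$-crossed category, with $\Gamma$ acting by transport of the module structure. If $N=L$ is unimodular, there is exactly one simple $g$-twisted module $X_g$, and it is invertible [Ki, Mc].

Thus the twisted $A_L$-modules form a category $\mathrm{Vec}_\Gamma^{\alpha}$, and the anomaly $\alpha_L$ is the class of its associator. For $g^k=1$, the twists in the twisted double of $\langle g\rangle$ satisfy
$$\theta^k|_{X_g}=\alpha_L(M_k,g); \tag{4.1}$$
see [JF, §2.1]. Different conventions exchange $\alpha_L$ with its inverse, and we fix ours by (4.1).

If $\Gamma$ is not solvable, the same definition applies whenever $W_\pm$ are strongly rational. In general, the anomaly means the class with the above restrictions to all solvable subgroups. It is unique because restriction to the Sylow subgroups is injective, and its existence is part of Theorem 1.1.

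### 4.2 Verification of the four properties

**Proposition 4.1.** *$\alpha$ is an anomaly invariant.*

*Proof.* Compatibility with restriction follows from (F2). Property (A1) holds because the twisted modules of $A_{L\oplus L'}=A_L\otimes A_{L'}$ are external tensor products.

*Property (A2).* The module $X_g$ is a sum of $g$-twisted Fock modules with momenta $\mu\in V^g$. On such a summand, $L_0-\bar L_0$ equals (3.5) with $\mu$ in place of $s$, modulo $\frac1k\mathbb Z$ [BK]. For $a\in L^g$, the vertex operator of $\hat a$ involves only the untwisted oscillators of $V^g$. Its monodromy on this summand is therefore $e(\langle a,\mu\rangle)$. Since $X_g$ is $g$-twisted, the monodromy is also $e(\pm\langle a,s\rangle)$. Hence $\pm\mu$ is a valid choice of $s$, and (4.1) gives (A2).

*Property (A3).* Enlarge $\Gamma$ so that it contains a subgroup $T_k=\frac1kL/L$ in which $x$ takes its values. Let $\mathcal G$ be the 2-group of simple twisted modules, and let $\mathcal G_0$ be its part over $T_k$. The crossed braiding makes
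$$(\mathcal G_0\rtimes\Gamma)\times_\Gamma\mathcal G\to\mathcal G,\qquad (Y,X)\mapsto Y\otimes X$$
a monoidal functor. On $\pi_0$ it is the multiplication $T_k\rtimes\Gamma\to\Gamma$. On $\pi_1$ it multiplies two scalars. Comparing k-invariants, we see that $\alpha_L(M,P+x)/\alpha_L(M,P)$ is the value on $(x,P)$ of the k-invariant of $\mathcal G_0\rtimes\Gamma$.

By (F2) we can compute $\mathcal G_0$ in $\mathcal V$. For $v\in\frac1kL$, let $Y_v$ be the free $A_L$-module on a generator $1_v$ of degree $v$. It is twisted by $\pm v$, and $Y_v\otimes_{A_L}Y_w=Y_{v+w}$. An isomorphism $Y_{v+a}\to Y_v$ sends $1_{v+a}$ to $\hat a\,1_v$, where we now allow arbitrary nonzero complex multiples in $\hat L$. Composition multiplies these elements. The tensor product of $\hat a$ with $\hat b:Y_{w+b}\to Y_w$ is $e(\pm\frac12\langle v,b\rangle)\hat a\hat b$, since $\hat b$ is braided past $1_v$.

An element $g\in\Gamma$ identifies the transport of $Y_v$ with $Y_{gv}$. These identifications respect tensor products and the group law, and they send the morphism $\hat a$ to $g\hat a$. So $\mathcal G_0\rtimes\Gamma$ is described by one of the crossed modules of Remark 3.2, and
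$$\alpha_L(M,P+x)=e\big(\epsilon\,Q_P(\epsilon'x)\big)\,\alpha_L(M,P).$$
The signs $\epsilon,\epsilon'$ depend only on the conventions. To find them, take $M=M_k$, $g=s\in T$, and $x=\lambda$. By (A2), the factor is $e(\langle\lambda,\lambda\rangle/2k+\langle s,\lambda\rangle)$. Comparison with (3.6) gives $\epsilon=\epsilon'=1$.

*Property (A4).* This is a version of [JF, §2.3]. Let $\Gamma$ be a finite solvable group of T-dual pairs $(g,g')$, and form $\mathcal C$ from its action on $A_N$. Then $A=A_L$ and $A'=A_{L'}$ are algebras in the pointed category of local $A_N$-modules. They are supported on the two summands of $N^*/N=L/N\oplus L'/N$. Hence this category contains only one simple $A$-$A'$-bimodule, namely $Y=A\otimes_{A_N}A'$.

Twisted modules are regarded as bimodules by means of one of the two braidings, and $X_g$ is then an invertible bimodule. So
$$Z=X_g\otimes_AY\otimes_{A'}(X'_{g'})^{-1}$$
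is a simple $A$-$A'$-bimodule. On each of the three factors, the chosen braiding identifies the left and right actions of $A_N$. The other braiding identifies them up to $g$, $1$, and $g'^{-1}$, respectively. Since $g=g'$ on $A_N$, both braidings identify the two actions on $Z$. Thus $Z$ is local over $A_N$, and $Z\cong Y$.

The sums of copies of $Y$ therefore form a module category of rank one over $\mathrm{Vec}_\Gamma^{\alpha_L/\alpha_{L'}}$. Its associativity constraint is a 2-cochain with coboundary $\alpha_L/\alpha_{L'}$. ∎

## 5 Classification of anomaly invariants

Theorem 1.1 follows from Propositions 3.3, 3.5, and 4.1 together with the next result.

**Theorem 5.1.** *Any two anomaly invariants are equal.*

Let $\delta$ be the quotient of two anomaly invariants. It suffices to prove that $\delta$ is trivial on $p$-groups. We fix a prime $p$, and $F$ denotes a finite $p$-group throughout this section.

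### 5.1 Descent to rational representations

An *$F$-space* is a polarized rational quadratic space with an action of $F$ by isometries that preserve the polarization. We call it *unimodular* if it contains an invariant even unimodular lattice.

**Proposition 5.2.** *For each unimodular $F$-space $V$ there is a class $\delta(F,V)\in \mathrm H^3(F,\mathrm U(1))$ with the following property. Its value on an $F$-bundle over $M$ is $\delta_L(M,P)$, for every invariant even unimodular lattice $L\subset V$ and every lift $P$ to $G_L$. These classes are natural in $F$, multiplicative in $V$, and trivial for cyclic $F$.*

*Proof.* Fix $L$, and let $G=G_L\times_{\mathrm O(L)}F$. This is a locally finite solvable group, so $\delta_L$ is a character of $\mathrm H_3(G)$. By Lemma 2.2, $\mathrm H_3(G)\to \mathrm H_3(F)$ is surjective. We show that $\delta_L$ is trivial on its kernel.

Let $\mathrm{pr},\mathrm{mult}:T\rtimes G\to G$ be the projection and the multiplication. By (A3), $\delta_L\circ\mathrm{mult}_*=\delta_L\circ\mathrm{pr}_*$. It therefore suffices to show that $\mathrm{mult}_*$ maps $\ker(\mathrm{pr}_*)$ onto the kernel in question.

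The map $\mathrm{mult}$ is a morphism from the extension $T\to T\rtimes G\to G$ to the extension $T\to G\to F$. We compare their homology spectral sequences. Since $T$ is divisible and torsion, $T\otimes T=0$ and $\mathrm H_2(T)=0$. The first kernel is thus an extension of a quotient of $\mathrm H_2(G;T)$ by a quotient of $\mathrm H_3(T)$. The second has the same form, with $\mathrm H_2(F;T)$. The map $\mathrm H_2(G;T)\to \mathrm H_2(F;T)$ is onto because $\mathrm H_1(T;T)=T\otimes T=0$. So $\delta_L$ descends to $\mathrm H_3(F)$.

The result is independent of $L$ by Lemma 3.6 and (A4). Naturality is clear, and multiplicativity is (A1). Finally, $\mathrm H_3(C_k)$ is generated by $M_k$, where $\delta$ is trivial by (A2). ∎

### 5.2 Computation of homology groups

**Lemma 5.3.**

(a) *The third homology of an elementary abelian or dihedral 2-group is generated by the images of its cyclic subgroups.*

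(b) *Let $B$ be a finite $p$-group, generated by involutions if $p=2$. Then $\mathrm H_3(B\wr C_p)$ is generated by the images of $B^p$ and of cyclic subgroups.*

*Proof.* (a) By the Künneth formula, $\mathrm H^3(C_2^r,\mathrm U(1))$ is elementary abelian of rank $r+\binom r2+\binom r3$. Consider the classes $(-1)^f$, where $f\in \mathrm H^3(C_2^r;\mathbb F_2)$ is in the span of the monomials $x_i^3$, $x_ix_j^2$, and $x_ix_jx_k$ with increasing indices. The restriction to $\langle a\rangle$ is $(-1)^{f(a)}$. These monomials are linearly independent as functions of $a$. So the classes are detected on cyclic subgroups, and by counting they are all the classes.

Let $D$ be dihedral, with rotation subgroup $C$. The homotopy quotient of the unit circle by $D$ is $BC_2\vee BC_2$. The Gysin sequence reads
$$\mathrm H_3(BC_2\vee BC_2)\to \mathrm H_3(D)\to \mathrm H_1(D;\mathbb Z^{\det}).$$
The last group is a quotient of $\mathrm H_1(C)$, and the Gysin map $\mathrm H_3(C)\to \mathrm H_1(C)$ is onto.

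(b) Let $\mathsf C$ be the chain complex of the classifying space of $B$. The homology of $B\wr C_p$ is that of the homotopy orbits of $C_p$ on $\mathsf C^{\otimes p}$. Given a direct sum decomposition of $\mathsf C$, the mixed terms of $\mathsf C^{\otimes p}$ are permuted freely. Their homology comes from $B^p$, so only the diagonal terms remain.

For odd $p$, write $\mathsf C\simeq\mathbb Z\oplus\mathsf C'$. The summand $\mathbb Z$ contributes $\mathrm H_3(C_p)$. The complex $\mathsf C'^{\otimes p}$ has no homology below degree $3$, so its contribution to $\mathrm H_3$ comes from $B^p$.

For $p=2$, choose involutions $b_i$ whose classes form a basis of $\mathrm H_1(B)$. Then $\mathsf C\simeq\mathbb Z\oplus\bigoplus_i\mathsf C_i\oplus\mathsf C''$. Here $\mathsf C_i$ is the reduced complex of $\mathbb{RP}^2\subset B\langle b_i\rangle$, and $\mathsf C''$ has no homology below degree $2$. The square of $\mathsf C''$ does not contribute to $\mathrm H_3$. The contribution of the square of $\mathsf C_i$ comes from the dihedral group $\langle b_i\rangle\wr C_2$, to which (a) applies. ∎

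### 5.3 Admissible spaces

We want to decompose $V$ by idempotents of the group ring, which requires inverting $p$. We call an $F$-space *admissible* if it contains an invariant even self-dual $\mathbb Z[1/p]$-lattice. We call it *elementary* if $F$ acts through an elementary abelian 2-group. By Lemma 5.3 (a), $\delta$ is trivial on elementary unimodular spaces.

Let $\bar V$ denote $V$ with the form negated. For an integral lattice $N\subset V$, the *double*
$$\{(x,y)\in N^*\oplus N^*: x-y\in N\}\subset V\oplus\bar V$$
is unimodular, and it is even if $N$ is. In particular, $V\oplus\bar V$ is always a unimodular $F$-space.

**Lemma 5.4.** *If $V$ is admissible, there is an elementary $F$-space $C$ such that $V\oplus C$ is unimodular. The class $\delta(F,V\oplus C)$ does not depend on $C$.*

*Proof.* Let $N$ be maximal among the invariant integral lattices that span the given $\mathbb Z[1/p]$-lattice. By maximality, every invariant subgroup $S\subset N^*/N$ has $S\cap S^\perp=0$. So $N^*/N$ is a semisimple $F$-module of $p$-power order, and $F$ acts trivially on it. The double $\Lambda$ of $N$ is therefore invariant when $F$ acts *trivially* on $\bar V$. If $\Lambda$ is even we are done. This is always the case for odd $p$.

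Otherwise $\Lambda$ is odd, unimodular, and of signature zero. The discriminant group of its even sublattice is $(\mathbb Z/2)^2$, and the quadratic form takes the values $0,0,0,\frac12$. The group $F$ permutes the two nonzero isotropic elements through a character $\chi$. The odd unimodular lattice $\mathbb Z^{1,1}$, with $F$ acting by $\chi$ on the first coordinate, gives the same discriminant form with the same action. Gluing the two even sublattices produces an invariant even unimodular lattice.

For independence we use a cancellation property: if $X$ and $X\oplus Y$ are unimodular, then so is $Y$. Indeed, for invariant even unimodular lattices $L\subset X$ and $\Lambda\subset X\oplus Y$, the lattice $(\Lambda+L)\cap Y$ is invariant and even. Its dual is the projection of $\Lambda\cap(L\oplus Y)$ to $Y$, which is the same lattice.

Now let $C'$ be a second choice. We have
$$(V\oplus C)\oplus(C'\oplus\bar C')\cong(V\oplus C')\oplus(C\oplus\bar C').$$
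By cancellation, $C\oplus\bar C'$ is unimodular. The second bracket on each side is elementary, so $\delta(F,V\oplus C)=\delta(F,V\oplus C')$. ∎

We put $\delta(F,V)=\delta(F,V\oplus C)$ for admissible $V$. This extension is still natural, multiplicative, and trivial for cyclic groups. We call an admissible space *indecomposable* if it is not a sum of two nonzero admissible $F$-spaces.

The next lemma enlarges the 2-groups that would otherwise stop the induction.

**Lemma 5.5.** *Let $p=2$, and let $F$ be cyclic of order at least 4, semidihedral, or generalized quaternion. Let $V$ be a faithful indecomposable admissible $F$-space. Then $V$ is a faithful admissible space for a 2-group $F'\supset F$ that is dihedral or has a normal subgroup $C_2\times C_2$.*

*Proof.* The central involution $z$ acts as $-1$, since $V$ is indecomposable. So $V$ is a multiple of the simple module $X$ of the simple algebra $\mathbb Q[F]/(z+1)$.

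Let $\zeta$ be a root of unity whose order is the largest order of an element of $F$. In the cyclic and semidihedral cases, $X=\mathbb Q(\zeta)$. The second generator of the semidihedral group acts by $\zeta\mapsto-\zeta^{-1}$. In these two cases $D=\mathrm{End}_F(X)$ is the CM field $\mathbb Q(\zeta)$ or $\mathbb Q(\zeta-\zeta^{-1})$. In the quaternion case, $X=\mathbb Q(\zeta)\oplus\mathbb Q(\zeta)j$, and $D$ is a totally definite quaternion algebra.

The group $F$ permutes the standard basis $\{\zeta^i\}$, respectively $\{\zeta^i,\zeta^ij\}$, up to signs. Declare this basis orthonormal. The adjoint involution of $D$ is then conjugation, and its fixed field $D_0$ is a totally real subfield of $\mathbb Q(\zeta)$. Invariant forms on multiples of $X$ correspond to hermitian forms over $D$. Let $X_a$ correspond to the form of rank one with entry $a\in D_0^\times$. The spaces $X_{\pm1}$ are admissible. We use the classification of hermitian forms over number fields [Sch, Ch. 10].

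In the quaternion case, every totally positive $a$ is a reduced norm. So $V$ is a sum of copies of $X_{\pm1}$, and hence equal to one of them. Adjoin the map $\tau$ that is $1$ on $\mathbb Q(\zeta)$ and $-1$ on $\mathbb Q(\zeta)j$. It preserves the standard lattice, and $\{\pm1,\pm\tau\}$ is normal in the enlarged group.

In the CM cases, definite hermitian forms are classified by their rank and their determinant modulo norms. So $V_+$ is a sum of copies of $X_1$ and one $X_a$, and $V_-$ is a sum of copies of $X_{-1}$ and one $X_{-b}$. Here $a$ and $b$ are totally positive. We put $a=1$ if $V_+=0$, and $b=1$ if $V_-=0$.

The ring $\mathbb Z[1/2][F]$ is a maximal order. By Morita equivalence, admissibility says that the hermitian form contains a self-dual lattice at every odd prime. The extension $D/D_0$ is unramified at these primes, so $ab$ is a local norm there. It is also a local norm at the real places, and $D_0$ has only one prime above $2$. By Hilbert reciprocity and Hasse's norm theorem, $ab$ is a norm, and we may take $a=b$.

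Thus $V$ is a sum of the admissible spaces $X_{\pm1}$ and $X_a\oplus X_{-a}$, and hence equal to one of them. Adjoin complex conjugation on $X=\mathbb Q(\zeta)$, acting diagonally in the second case. It preserves all the forms $X_a$ and the standard lattice, so $V$ remains admissible. If $F$ is cyclic, the new group is dihedral. If $F$ is semidihedral, the new group contains $\tau:\zeta\mapsto-\zeta$, and $\{\pm1,\pm\tau\}$ is normal. ∎

### 5.4 Proof of Theorem 5.1

We prove the following by induction on $\dim V$.

> *Let $V$ be a faithful admissible $F$-space. Then $V$ is a faithful admissible space for a finite $p$-group $F^+\supset F$, generated by involutions if $p=2$, such that $\delta(F^+,V)=1$.*

By naturality and Proposition 5.2, this implies the theorem.

*Case 1: $V$ is decomposable.* Apply the induction hypothesis to the images of $F$ on the two summands. Take the product of the resulting groups, and use multiplicativity.

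*Case 2: $V$ is indecomposable, and $F$ has a normal subgroup $E\cong C_p\times C_p$.* The primitive idempotents of $\mathbb Q[E]$ are self-adjoint and lie in $\mathbb Z[1/p][E]$. They split $V$, its polarization, and the self-dual lattice orthogonally. There is one summand for the trivial representation and one for each of the $p+1$ subgroups of index $p$.

At least two summands are nonzero, since $E$ acts faithfully. The group $F$ permutes the nonzero ones transitively, since $V$ is indecomposable. Hence there are exactly $p$ of them. So $V\cong U^p$ and $F\subset B\wr C_p$, where $B$ is the image in $\mathrm O(U)$ of the stabilizer of $U$.

Apply the induction hypothesis to $(B,U)$, and put $F^+=B^+\wr C_p$. The class $\delta(F^+,V)$ is trivial on $(B^+)^p$ by multiplicativity, and it is trivial on cyclic subgroups. By Lemma 5.3 (b), it is trivial.

*Case 3: $V$ is indecomposable, and $F$ has no such subgroup.* Then $F$ is cyclic, or $p=2$ and $F$ is dihedral, semidihedral, or generalized quaternion [Go, Theorem 5.4.10]. If $p$ is odd or $|F|\le2$, take $F^+=F$. For any dihedral group we can also take $F^+=F$, by Lemma 5.3 (a). In the remaining cases, Lemma 5.5 replaces $F$ by a group that is dihedral or falls under Case 1 or Case 2. ∎

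## 6 Anomalies and orbifolds

We first compare the anomaly with characteristic classes, and then prove Theorem 1.2.

### 6.1 Characteristic classes

We identify $\mathrm H^3(\Gamma,\mathrm U(1))$ with $\mathrm H^4(\Gamma;\mathbb Z)$. Let $U$ be a positive definite real representation. By the index theorem for the twisted signature operator [APS], its rho invariant modulo $\mathbb Z$ is the Chern–Simons invariant of $4\,\mathrm{ch}_2=2c_1^2-4c_2$ of $U\otimes\mathbb C$. Since $2c_1=0$, this says that
$$e(\rho)=4\,p_1(U)\in \mathrm H^4(\Gamma;\mathbb Z). \tag{6.1}$$
The sign can be read off from (3.7).

All lifts of $-1\in \mathrm O(L)$ are conjugate under $T$. The centralizer of one of them is therefore an extension of $\mathrm O(L)$ by $\frac12L/L$. If $\Gamma\subset G_L$ has odd order, the map $\Gamma\to\mathrm O(L)$ has a lift to this centralizer, unique up to conjugation. The given inclusion differs from that lift by a class $x\in \mathrm H^1(\Gamma;T)=\mathrm H^2(\Gamma;L)$.

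**Corollary 6.1.** *If $\Gamma$ has odd order, then in additive notation*
$$2\alpha_L=x\cup x-p_1(V_+)+p_1(V_-).$$

*Proof.* For bundles $P$ with structure group in the centralizer, $Q_P(-y)=Q_P(y)$. Hence $\gamma(Q_P)^8=1$ and $2Q_P(y)=b(y,y)$. By (A3) and (6.1), $8\omega_L=4\,x\cup x-4p_1(V_+)+4p_1(V_-)$. Now divide by $4$. ∎

**Remark 6.2.** Let $L$ be positive definite, and let $G$ be any finite group of automorphisms of $A_L$. A Sylow subgroup of $G$ preserves a Cartan subalgebra of the weight one Lie algebra [BoM]. After conjugation this is the standard one, whose stabilizer is the extension of $\mathrm O(L)$ by $\mathrm{Hom}(L,\mathbb C^\times)$ [DN]. Finite subgroups of the stabilizer are conjugate into $G_L$, because $\mathbb C^\times/e(\mathbb Q)$ is uniquely divisible. So Theorem 1.1 gives the anomaly on all Sylow subgroups, and hence on $G$.

### 6.2 The Barnes–Wall orbifold

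Let $L$ be the Barnes–Wall lattice of rank 128. It is even, unimodular, and of minimal norm $8$. The group $E=2^{1+14}_+$ acts absolutely irreducibly on $V$, with centre $\{\pm1\}$. The group $\mathrm O(L)$ has index two in the normalizer of $E$ in $\mathrm O(V\otimes\mathbb R)$, and consists of its rational elements [NRS].

Write $E$ as a central product of a dihedral group $D_8$ of order eight and six quaternion groups $Q^{(1)},\dots,Q^{(6)}$. Let $i_r,j_r,k_r$ be the standard elements of $Q^{(r)}$, and put
$$w_r=\tfrac12(-1+i_r+j_r+k_r),\qquad u_r=\tfrac1{\sqrt2}(i_r-j_r).$$
These isometries normalize $Q^{(r)}$ and commute with the other factors. They satisfy $w_r^2+w_r+1=0$ and $u_rw_ru_r^{-1}=w_r^{-1}$. The elements $w_r$ and $u_ru_s$ are rational, so they lie in $\mathrm O(L)$. Let $R=\langle w_1,\dots,w_6\rangle\cong C_3^6$ and $G=E\rtimes R$. Using a bar for quotients by $\pm1$, we have $\bar G=C_2^2\times A_4^6$, where $A_4$ is the alternating group.

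**Lemma 6.3.** *The group $G$ lifts to $G_L$.*

*Proof.* The obstruction lies in $\mathrm H^2(G;T)=\mathrm H^3(G;L)$. The cohomology of $\{\pm1\}$ with coefficients in $L$ is $L/2L$ in odd degrees and zero otherwise. So it suffices to show that $\mathrm H^j(\bar E;L/2L)^R=0$ for $j=0,2$.

Filter $L/2L$ by $\bar G$-submodules such that $\bar E$ acts trivially on the quotients. This shows that every character of $R$ occurring in $\mathrm H^j(\bar E;L/2L)\otimes\mathbb F_4$ also occurs in $\mathrm{Sym}^j(\bar E^*)\otimes L/2L\otimes\mathbb F_4$. A character from the first factor is nontrivial on at most $j$ of the $w_r$. A character from the second is nontrivial on all six. Their product is nontrivial. ∎

**Lemma 6.4.** *The 2-primary part of $\mathrm H_3(G)$ is generated by the images of the subgroups $E_r=D_8\,Q^{(1)}Q^{(r)}$, for $2\le r\le6$.*

*Proof.* Localize at $2$, and consider the spectral sequence of $\{\pm1\}\to G\to\bar G$. The graded pieces of $\mathrm H_3(G)$ are a quotient of $\mathrm H_3(\{\pm1\})$, a quotient of $\mathrm H_2(\bar G;\mathbb F_2)$, and the kernel of
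$$d^2:\mathrm H_3(\bar G)\to \mathrm H_1(\bar G;\mathbb F_2)=C_2^2 .$$
The reduced homology of $A_4$ begins in degree $2$. Up to degree $3$, the homology of $\bar G$ is therefore generated by the six subgroups $C_2^2\times A_4$. By symmetry, $d^2$ has the same image on each of them. So its kernel is generated by the corresponding kernels for the subgroups $C_2^2\times A_4\times A_4$ that involve the first and the $r$th factor. The preimage of such a subgroup in $G$ has $E_r$ as its Sylow 2-subgroup. ∎

*Proof of Theorem 1.2.* Fix a lift of $G$. By Lemma 6.4, it suffices to show that $\omega_L$ is trivial on each $E_r$. After renumbering we may take $r=2$. Let $P$ be an $E_2$-bundle over $M$.

As a representation of $E_2\cong2^{1+6}_+$, the space $V\otimes\mathbb R$ is a sum of 16 copies of an 8-dimensional representation $U$. By (6.1), $e(\rho/8)$ is the class $8p_1(U)$. The spectral sequence of $E_2\to\bar E_2$ filters $\mathrm H_3(E_2)$ with three pieces of exponent at most two. Hence $e(\rho/8)=1$.

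The Gauss sum is the product of the sums over the odd part $K_{odd}$ and the 2-part $K_2$ of $K_L$. The centralizer of $E_2$ in $G$ acts by automorphisms of $P$, so it preserves $Q_P$. It contains $-1$, so $Q_P(-x)=Q_P(x)$.

The centralizer also contains $Q^{(5)}Q^{(6)}$, which is a central product of two copies of $D_8$. Choose a non-central involution in each copy. Their joint eigenspaces split $K_{odd}$ into four orthogonal summands, which the group permutes transitively. By (G1), the normalized Gauss sum of $K_{odd}$ is $1$.

The group $K_2$ is the direct sum of the subgroups $K^\pm=\ker(w_5-w_4^{\pm1})$. The isometry $u_5u_6$ commutes with $E_2$ and exchanges them, so $|K_2|^{1/2}=|K^+|$. The element $w_4$ acts freely on the nonzero elements of $K_2$. Therefore
$$|K^+|\equiv1\quad\text{and}\quad\sum_{x\in K_2}e(-Q_P(x))\equiv1\pmod 3$$
in the ring of algebraic integers. The normalized Gauss sum of $K_2$ is a root of unity by (G1), and it is congruent to $1$ modulo $3$. So it equals $1$. This proves that $\omega_L|_E=1$.

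By Theorem 1.1, the modules of $A_L^E$ form the untwisted double of $E$. The group algebra of $E$ is a Lagrangian algebra in this category. It defines a holomorphic extension of $A_L^E$ whose additional summands lie in the twisted modules $X_g$ with $g\neq1$ [HKL, EG].

By (3.5), the weights of $X_g$ are at least $8$ for $g=-1$, at least $6$ for elements of order four, and at least $4$ for non-central involutions. Nonzero lattice vectors also have weight at least $4$. The invariant oscillator states have an even number of oscillators. In weights $1$, $2$, and $3$ they form the spaces $0$, $\mathrm{Sym}^2(V_{\mathbb C})^E$, and $(V_{\mathbb C}\otimes V_{\mathbb C})^E$. By irreducibility, the last two are spanned by the conformal vector and its derivative. ∎
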